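# A short proof that algebraic reduction attains the receive diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luzzi, Rekaya-Ben Othman and Belfiore showed that algebraic reduction followed by zero-forcing (ZF) detection has diversity order 2 for $2\times2$ space-time codes from quaternion division algebras. We give a short proof that uses only Minkowski's convex body theorem and the law of one complex Gaussian variable. It bounds the error probability from above and from below by constant multiples of $\mathrm{SNR}^{-2}$. For the Golden Code, we also recover the generators of the unit group and the optimal approximation constant from four linear inequalities and a parity check.

## I. Introduction

Division algebras provide full-rate space-time codes with non-vanishing determinant, such as the Golden Code [1]. Maximum likelihood decoding of these codes is expensive, while plain ZF detection loses diversity. A standard remedy is to change the basis of the received lattice before detection. For uncoded transmission, Taherzadeh, Mobasher and Khandani [8] proved that LLL reduction restores the receive diversity.

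*Algebraic reduction* [6] uses a unit of the order underlying the code as the change of basis. The main result of [6], its Proposition 1, is that this method has diversity order 2 with ZF detection. The proof there has two parts:

- *Approximation.* The unit group acts on hyperbolic 3-space. A quoted cocompactness theorem shows that its Dirichlet polyhedron is bounded.
- *Averaging.* A Gaussian tail bound is integrated against the density of $|\det H|$. This requires the law of a Wishart determinant, a Bessel function and a series of digamma values.

We give a proof that needs none of this machinery. A decoding error forces $|\det H|$ to be at most a constant times the noise energy, and $\mathbb P(|\det H|\le\varepsilon)\le\varepsilon^2$. The error probability is therefore at most a constant times the fourth moment of the noise. A volume comparison gives the matching lower bound, which is not proved in [6]. The whole argument consists of Lemma 1, Lemma 3 and Theorem 4.

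Several ideas come from earlier work. Lemma 1 is a case of Hey's theorem [4]. We prove it in full, since it contains the arithmetic difficulty, but the argument is classical: it combines Minkowski's theorem with the congruence trick used for Pell's equation (see [5], [9], and [3] for effective results). Bounding the error event through the norm of the noise is the first step of [8], where it is followed by a short-vector estimate and a dyadic sum. Conditioning on all columns but one is standard for random matrices. The inequality "diversity $\le2$" also follows from [7]. Linear inequalities on Hermitian forms are the language of Voronoi's reduction theory, which is applied to unit groups in [2]. Our contribution is the shortened route to the theorem, together with the hand verification for the Golden Code.

Sections II and III fix the model and the decoder. Section IV treats approximation by units, and Section V proves the diversity theorem. Section VI gives a second, explicit treatment of the approximation step for the Golden Code.

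## II. System model and notation

### A. System model

The receiver knows $H$ and observes
$$Y=HX+W,\qquad H,X,W\in M_2(\mathbb C).$$
The matrices $H$, $X$, $W$ are independent. The entries of $H$ and $W$ are i.i.d. circular complex Gaussian, with variances $1$ and $N_0$ respectively.

Let $\mathcal A\subset M_2(\mathbb C)$ be a quaternion division algebra over $\mathbb Q(i)$ in its usual matrix representation, and let $\mathcal O$ be a $\mathbb Z[i]$-order of $\mathcal A$, not necessarily maximal. We use only its basic properties:

- $\mathcal O$ is a ring containing $\mathbb Z[i]$, and a full lattice in $M_2(\mathbb C)\cong\mathbb R^8$.
- For $x\in\mathcal O$, both $\operatorname{tr}x$ and $\det x$ lie in $\mathbb Z[i]$. Hence the adjugate $x^\#=\operatorname{tr}(x)I-x$ lies in $\mathcal O$.
- If $x\in\mathcal O$ is nonzero, then $\det x\ne0$.

In particular, $\mathcal O^1=\{U\in\mathcal O:\det U=1\}$ is a group.

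The code lattice $\Lambda$ is a nonzero left ideal $\mathcal O\alpha$, possibly rescaled, so $U\Lambda=\Lambda$ for $U\in\mathcal O^1$. The coordinates of a codeword in a fixed $\mathbb Z[i]$-basis of $\Lambda$ are $M$-QAM symbols with minimum distance 1 and average energy $\mathcal E_{\rm av}$. The receiver can subtract the known offset of the constellation, so we take the symbols in $\mathbb Z[i]$. The SNR is $\gamma=\mathcal E_{\rm av}/N_0$.

### B. Notation

We write $\|\cdot\|$ for the Frobenius or Euclidean norm, and $A^*$ for the conjugate transpose. For $A\in M_2(\mathbb C)$ we have
$$2|\det A|\le\|A\|^2. \tag{1}$$
If $\det A=1$, then $\|A^{-1}\|=\|A\|$, and equality holds in (1) exactly when $A$ is unitary.

The map $\phi:M_2(\mathbb C)\to\mathbb C^4$ stacks the columns of a matrix. The generator matrix $\mathbf\Phi$ of $\Lambda$ is defined by $\phi(X)=\mathbf\Phi\mathbf s$, where $\mathbf s\in\mathbb Z[i]^4$ is the symbol vector of $X$. We let $\beta$ be the operator norm of $\mathbf\Phi^{-1}$.

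## III. Algebraic reduction

Almost surely $H$ is invertible, and we set $G=\sqrt{\det H}\,H^{-1}\in SL_2(\mathbb C)$. The decoder of [6] chooses
$$U\in\operatorname*{argmin}_{V\in\mathcal O^1}\|VG\|. \tag{2}$$
The minimum exists because $\mathcal OG$ is a lattice. Ties are broken by any fixed measurable rule.

The decoder then forms $UH^{-1}Y=UX+UH^{-1}W$, rounds its coordinates in the basis of $\Lambda$ to the nearest Gaussian integers, and multiplies the resulting lattice point by $U^{-1}$. Since $UX\in\Lambda$, the decision is correct exactly when
$$\mathbf n=\mathbf\Phi^{-1}\phi(UH^{-1}W) \tag{3}$$
rounds to zero, that is, when $\mathbf n$ lies in the unit cube of $\mathbb R^8$ centred at the origin. We denote by $P_e$ the probability that this fails.

## IV. Approximation by units

### A. The approximation error

We use Minkowski's theorem in the following form. If a ball centred at the origin of $\mathbb R^8$ has volume greater than $2^8$ times the covolume of a lattice, then it contains a nonzero point of that lattice.

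**Lemma 1.** *There is a constant $C$, depending only on $\mathcal O$, such that every $G\in SL_2(\mathbb C)$ satisfies $\|UG\|^2\le C$ for some $U\in\mathcal O^1$.*

*Proof.* Right multiplication by $G$ preserves volume, so all the lattices $\mathcal OG$ have the same covolume. By Minkowski's theorem there are a radius $R$, independent of $G$, and a nonzero $x\in\mathcal O$ with $\|xG\|\le R$. By (1), the Gaussian integer $d=\det x$ satisfies $0<|d|\le R^2/2$.

Each quotient $\mathcal O/d\mathcal O$ is finite, so only finitely many pairs $(d,\ x\bmod d\mathcal O)$ can occur. For each of them fix, once and for all, an element $y\in\mathcal O$ giving that pair. Then $\det y=d$ and $x=y+dz$ with $z\in\mathcal O$. Therefore
$$U=y^{-1}x=I+y^\#z$$
lies in $\mathcal O$ and has determinant 1. Finally, $\|UG\|\le\|y^{-1}\|\,\|xG\|\le R\max_y\|y^{-1}\|$. ∎

### B. The algorithm

The diversity theorem does not depend on how (2) is computed. For completeness, we show that a local search computes it.

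Given a finite set $\mathcal S\subset\mathcal O^1$, the *descent* repeatedly replaces $G$ by the shortest of the matrices $VG$, $V\in\mathcal S$, as long as this strictly decreases the norm. It terminates, because it stays in the lattice $\mathcal OG$. The product of the units used is its output.

**Proposition 2.** *For $\mathcal S=\{V\in\mathcal O^1:\|V\|\le C\}$, the descent returns a solution of (2).*

*Proof.* Suppose that the finite set $\mathcal B=\{V\in\mathcal O^1:\|VG\|<\|G\|\}$ is nonempty. We must show that it meets $\mathcal S$. For $0\le s\le1$ and $V\in\mathcal O^1$, put
$$Q_s=(1-s)I+sGG^*,\qquad f_V(s)=\operatorname{tr}(VQ_sV^*)-\operatorname{tr}Q_s.$$
Each $f_V$ is affine, $f_V(0)\ge0$ by (1), and $f_V(1)<0$ exactly when $V\in\mathcal B$. Choose the $V\in\mathcal B$ whose zero $s$ is smallest. Then $f_U(s)\ge0$ for every $U\in\mathcal O^1$.

Write $Q_s=\lambda FF^*$ with $\lambda>0$ and $F\in SL_2(\mathbb C)$. By Lemma 1,
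$$\|VF\|^2=\|F\|^2=\min_{U\in\mathcal O^1}\|UF\|^2\le C.$$
Hence $\|V\|\le\|VF\|\,\|F^{-1}\|\le C$. ∎

The stopping conditions $\|VG\|^2\ge\|G\|^2$ are linear inequalities in $GG^*$. Discarding the redundant ones leaves the faces of the Dirichlet polyhedron, and the descent becomes the search algorithm of [6].

## V. Performance of the algebraic reduction

### A. Diversity

**Lemma 3.** *For every $\varepsilon>0$,*
$$\frac{\varepsilon^2}{2+\varepsilon^2}\le\mathbb P(|\det H|\le\varepsilon)\le\varepsilon^2 .$$

*Proof.* The variable $S=|h_{11}|^2+|h_{21}|^2$ has density $se^{-s}$, so $\mathbb E[S]=2$ and $\mathbb E[1/S]=1$. Given the first column, $\det H=h_{11}h_{22}-h_{21}h_{12}$ is circular Gaussian with variance $S$. The conditional probability of the event is thus $1-e^{-\varepsilon^2/S}$, which lies between $\varepsilon^2/(S+\varepsilon^2)$ and $\varepsilon^2/S$. Take expectations, using Jensen's inequality for the lower bound. ∎

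**Theorem 4.** *Algebraic reduction with ZF detection has diversity order 2. More precisely, for all $N_0>0$,*
$$\frac{N_0^2}{|\det\mathbf\Phi|+2N_0^2}\ \le\ P_e\ \le\ 320\,\beta^4C^2N_0^2 .$$

*Proof.* An error requires $\|\mathbf n\|\ge\frac12$. By (2), (3) and Lemma 1, it therefore implies
$$\frac14\le\beta^2\|UH^{-1}\|^2\|W\|^2\le\frac{\beta^2C\,\|W\|^2}{|\det H|}.$$
Applying Lemma 3 conditionally on $W$, we obtain
$$P_e\le\mathbb P\big(|\det H|\le4\beta^2C\|W\|^2\big)\le16\beta^4C^2\,\mathbb E\|W\|^4 .$$
Since $\|W\|^2/N_0$ is a sum of four independent standard exponential variables, $\mathbb E\|W\|^4=20N_0^2$. This proves the upper bound.

For the lower bound, fix $H$. The map $W\mapsto\mathbf n$ has complex determinant $(\det\mathbf\Phi)^{-1}(\det H)^{-2}$. The set of noise values giving a correct decision therefore has volume $|\det\mathbf\Phi|^2|\det H|^4$. The density of $W$ is at most $(\pi N_0)^{-4}$. So if $|\det H|\le\varepsilon=2N_0|\det\mathbf\Phi|^{-1/2}$, the decision is correct with probability at most $(2/\pi)^4<\frac12$. Lemma 3 now gives
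$$P_e\ge\frac12\cdot\frac{\varepsilon^2}{2+\varepsilon^2}=\frac{N_0^2}{|\det\mathbf\Phi|+2N_0^2}.$$

Since $N_0=\mathcal E_{\rm av}/\gamma$, the two bounds show that $-\log P_e/\log\gamma\to2$. ∎

### B. Some remarks

**Remark 1 (Finite constellations).** Suppose that each real coordinate of the final estimate is clipped to the range of the constellation. This never spoils a correct decision. Before clipping, the estimate is $\mathbf s+\mathbf e$, where the integer vector $\mathbf e$ has a symmetric law independent of $\mathbf s$. If $\mathbf e\ne0$, at least one of $\mathbf s\pm\mathbf e$ moves a coordinate towards another constellation level, and it remains wrong after clipping. Hence the error probability stays between $P_e/2$ and $P_e$, and the diversity order is still 2.

**Remark 2 (Higher degree).** The same proof gives diversity order $m$ on the $m\times m$ channel, for an order in a central division algebra of degree $m$ over $\mathbb Q(i)$, with $G=(\det H)^{1/m}H^{-1}$ in (2).

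- In Lemma 1, we have $|d|\le R^m$, and $dy^{-1}\in\mathcal O$ by the Cayley–Hamilton theorem.
- In Lemma 3, condition on $m-1$ columns. Their Gram determinant $S$ is, by Gram–Schmidt, a product of independent Gamma variables of shapes $2,\dots,m$. So $\mathbb E[S]$ and $\mathbb E[1/S]$ are finite.
- In Theorem 4, an error forces $|\det H|^2\le\text{const}\cdot\|W\|^{2m}$, and the decision region has volume $\text{const}\cdot|\det H|^{2m}$. For the lower bound, take $\varepsilon^2$ to be a small multiple of $N_0^m$.

## VI. The generators for the Golden Code

In [6], sixteen units are shown to suffice for the Golden Code by means of Poincaré's polyhedron theorem, the Tamagawa volume formula and numerical integration. We verify this directly, without using Section IV beyond the definition of the descent. The units and the polyhedron are those found in [6]. We do not rederive the relations among the units.

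Let $\theta=(1+\sqrt5)/2$. Let $x\mapsto x'$ be the automorphism of $\mathbb Q(i,\theta)$ that fixes $i$ and sends $\theta$ to $1-\theta$. A bar denotes complex conjugation. The order of the Golden Code consists of the matrices
$$\langle x_1,x_2\rangle=\begin{pmatrix}x_1&x_2\\ ix_2'&x_1'\end{pmatrix},\qquad x_1,x_2\in\mathbb Z[i,\theta].$$

### A. Linear coordinates

**Lemma 5.** *For each $U\in\mathcal O^1$ there are integers $k_0,k_1,k_2,k_3$, with $k_0\equiv k_3\pmod 2$, such that*
$$U^*U=\begin{pmatrix}\frac12(k_0+k_3\sqrt5)&q\\ \bar q&\frac12(k_0-k_3\sqrt5)\end{pmatrix},\qquad q=(1+i)(k_2\sqrt5+ik_1).$$

*Proof.* Let $U=\langle x_1,x_2\rangle$. The diagonal entries of $U^*U$ are $p=|x_1|^2+|x_2'|^2\in\mathbb Z[\theta]$ and $p'$, so they have the stated form. The upper right entry is $q=z-i\bar z'$, where $z=\bar x_1x_2$.

In $\mathbb Z[i,\theta]/(1+i)\cong\mathbb F_4$, the automorphism acts by squaring, so $xx'\equiv1$ whenever $x\not\equiv0$. The equation $x_1x_1'-ix_2x_2'=1$ therefore forces $1+i$ to divide $x_1$ or $x_2$. Thus $z=(1+i)(\xi+i\eta)$ with $\xi,\eta\in\mathbb Z[\theta]$, and
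$$q=(1+i)\big((\xi-\xi')+i(\eta+\eta')\big).$$
Here $\xi-\xi'\in\sqrt5\,\mathbb Z$ and $\eta+\eta'\in\mathbb Z$. ∎

For $G\in SL_2(\mathbb C)$, put $\tau=\|G\|^2$ and define the real coordinates $(a,b,c)$ of $G$ by
$$GG^*=\frac\tau2\begin{pmatrix}1+c/\sqrt5&w\\ \bar w&1-c/\sqrt5\end{pmatrix},\qquad w=\frac{1+i}4\Big(\frac b{\sqrt5}+ia\Big).$$
Taking determinants gives
$$\tau^2=160/D,\qquad D=40-5a^2-b^2-8c^2. \tag{4}$$
Conversely, every point with $D>0$ arises from some $G$, by taking a positive square root. Expanding $\operatorname{tr}(U^*UGG^*)$ gives
$$\|UG\|^2=\frac\tau2L_U,\qquad L_U=k_0+k_1a+k_2b+k_3c. \tag{5}$$
In particular, $\|UG\|\ge\|G\|$ if and only if $L_U\ge2$.

### B. The polyhedron

Let $\mathcal S$ consist of the sixteen units in Table I. The last column is computed from the formulas in the proof of Lemma 5.

**Table I.** The units $\langle x_1,x_2\rangle$ in $\mathcal S$. Signs in the same row are linked.

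| $x_1$ | $x_2$ | $(k_0,k_1,k_2,k_3)$ |
|---|---|---|
| $i\theta$ | $0$ | $(3,0,0,1)$ |
| $i\theta'$ | $0$ | $(3,0,0,-1)$ |
| $i$ | $\pm(1+i)$ | $(6,\mp2,0,0)$ |
| $\theta$ | $\pm(1+i)$ | $(7,0,\pm1,1)$ |
| $\theta'$ | $\pm(1+i)$ | $(7,0,\mp1,-1)$ |
| $1+i$ | $\pm(1+i\theta')$ | $(9,\mp2,\mp1,1)$ |
| $1+i$ | $\pm(1+i\theta)$ | $(9,\mp2,\pm1,-1)$ |
| $1-i$ | $\pm(\theta'+i)$ | $(9,\pm2,\mp1,1)$ |
| $1-i$ | $\pm(\theta+i)$ | $(9,\pm2,\pm1,-1)$ |

**Proposition 6.** *For the Golden Code, the descent with this set $\mathcal S$ returns a solution of (2). The smallest valid constant in Lemma 1 is $C=2\sqrt5$, and $\mathcal S$ generates $\mathcal O^1$.*

*Proof.* By (5) and Table I, the descent stops exactly on the polyhedron
$$\mathcal P:\qquad |c|\le1,\quad |a|\le2,\quad |b|+|c|\le5,\quad 2|a|+|b|+|c|\le7 .$$
The bound on $|b|$ is $\min(5,\,7-2|a|)-|c|$. It is positive and affine on each rectangle of the grid $a\in\{-2,-1,1,2\}$, $c\in\{-1,0,1\}$. Hence $\mathcal P$ is the convex hull of the points
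$$(2,2,1),\qquad(2,3,0),\qquad(1,4,1),\qquad(1,5,0)$$
and their images under sign changes. At these points $D$ equals $8$, $11$, $11$ and $10$ respectively. Since $D$ is concave, $D\ge8$ on $\mathcal P$. By (4), the descent always ends with $\tau\le2\sqrt5$.

Now take any $U\in\mathcal O^1$. At each of these vertices $L_U$ is an integer, and (1), (4) and (5) give $L_U\ge4/\tau=\sqrt{D/10}$. We claim that $L_U\ge2$.

- If $D=11$, then $L_U>1$.
- If $D=8$, then $L_U$ is positive and $L_U\equiv k_0+k_3\equiv0\pmod2$.
- If $D=10$, then $L_U\ge1$, with equality only if $UG$ is unitary. In that case $U^*U=(GG^*)^{-1}$, so $q=-2w$ and $|k_1|=\frac12$, which is impossible.

Since $L_U$ is affine, $L_U\ge2$ on all of $\mathcal P$. Thus the descent stops only at a global minimum. The minimum equals $2\sqrt5$ at the vertex $(2,2,1)$, so this constant is optimal.

Finally, start the descent at $G=U\in\mathcal O^1$. It ends at an element $\langle x_1,x_2\rangle$ of squared norm 2, which is unitary. Then $|x_j-x_j'|\le2<\sqrt5$, which forces $x_j\in\mathbb Z[i]$ for $j=1,2$. The equations $|x_1|^2+|x_2|^2=1$ and $x_1^2-ix_2^2=1$ leave only $\pm I$. The unit $\langle\theta,1+i\rangle\in\mathcal S$ has trace 1, so its cube is $-I$. Hence $U$ lies in the group generated by $\mathcal S$. ∎

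## VII. Conclusions

The diversity of algebraic reduction rests on two elementary facts. Some unit brings every normalized channel into a fixed ball, and $\mathbb P(|\det H|\le\varepsilon)$ is of order $\varepsilon^2$. Together they determine the high-SNR error probability up to a constant factor, for every order in a quaternion division algebra over $\mathbb Q(i)$. For the Golden Code, the first fact and the correctness of the search reduce to a check at four types of vertices.
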